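# Deinterleaving Markov Chains on a Common State Space: A Lie Algebraic Spectral Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several independent Markov chains share a set of $m$ states, and their trajectories are merged at random into one unlabelled stream. We study the recovery of the transition matrices from that stream. With $k$ chains it is a hidden Markov model on at least $m^k$ states, so general methods need time exponential in $k$. We show that moments of Lie polynomials in the observed symbols factor through a space of dimension only $k(m-1)$, and we build a spectral algorithm on this fact. After an inverse polynomial random perturbation of arbitrary chains, and for large $m$, the algorithm recovers any polynomial number of chains in polynomial time. For bounded $k$ and every $m\ge3$ it succeeds under explicit conditions that hold almost everywhere.

**Keywords:** interleaved Markov chains, hidden Markov models, spectral methods, shuffle product, smoothed analysis

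## 1 Introduction

### 1.1 Aim of the Paper

Suppose that $k$ independent Markov sources write to one log. At each time a source is chosen at random, makes one transition and records its new state, but not its identity. Batu, Guha and Kannan (2004) posed the problem of inferring the sources from the log.

If the sources use disjoint state sets, the task is to partition the alphabet. If they use the same states, no symbol reveals its origin, and two consecutive symbols usually come from different sources. We ask: *can many chains on the same state space be recovered in time polynomial in their number?*

We answer this positively in the sense of smoothed analysis. Our contributions are as follows.

- Lemma 1 factors certain moments of the stream through the direct sum of the chains' state spaces, in place of their tensor product. Theorem 2 turns this into an algorithm whose time and sample size are polynomial in a condition parameter.
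- Theorem 3 bounds that parameter for small random perturbations of arbitrary chains. For every fixed $a$, up to $m^a$ chains on $m$ states are then recovered in polynomial time (Corollary 4). The windows used have length $O(1+\log_m k)$, which is the optimal order (Proposition 6).
- Proposition 5 gives deterministic sufficient conditions for all $k$ and all $m\ge 3$.

### 1.2 Context

*Deinterleaving.* Batu et al. (2004) solve the disjoint case, and treat two overlapping chains under an additional condition. Seroussi, Szpankowski and Weinberger (2012) prove consistency of penalized likelihood for finite memory sources on disjoint alphabets. For overlapping sources, Landwehr (2008) and Minot and Lu (2014) develop likelihood-based methods and assess them numerically. To our knowledge, no algorithm polynomial in $k$ has been shown to recover chains with a common state space. The mixtures of Gupta, Kumar and Vassilvitskii (2016) are a different model, in which each observed trajectory comes from a single chain.

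*Spectral methods.* We reduce a three-window moment matrix by a two-window one and read parameters from the spectrum. This device comes from work on hidden Markov models (Mossel and Roch, 2006; Hsu, Kakade and Zhang, 2012; Anandkumar, Hsu and Kakade, 2012). Applied directly here, it would work in the joint state space of all the chains. Our perturbation analysis follows the framework of Spielman and Teng (2004). Leave-one-out bounds for matrices with random polynomial entries are used in this way by Bhaskara et al. (2014, 2019).

*Shuffles.* Ree (1958) proved that Lie polynomials are orthogonal to shuffles. The same algebra underlies signature cumulants (Bonnier and Oberhauser, 2020). We use it to discard, in expectation, every window to which more than one source contributes.

### 1.3 Setting

Let $X^1,\dots,X^k$ be independent stationary Markov chains on $[m]=\{1,\dots,m\}$, $m\ge3$, with transition matrices $P_i$ and positive invariant laws $\pi_i$. Independently, let the *switches* $I_1,I_2,\dots$ be i.i.d. with $\Pr(I_t=i)=\alpha_i>0$. We observe $Y_1,\dots,Y_N$, where
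$$Y_t=X^{I_t}_{n(t)},\qquad n(t)=\#\{s\le t:I_s=I_t\}.$$
This process is stationary, with marginal law $\bar\pi=\sum_i\alpha_i\pi_i$. The number $k$ is known. The goal is to estimate the pairs $(\alpha_i,P_i)$ up to their order.

We write $E_i$ for expectation when $(X_t)$ is a stationary copy of chain $i$. Let $\mathcal H_i$ be the space of functions on $[m]$ with $\pi_i$-mean zero, with the $L^2(\pi_i)$ norm, and put
$$\mathcal H=\mathcal H_1\oplus\dots\oplus\mathcal H_k,\qquad q=\dim\mathcal H=k(m-1).$$
The $j$th largest singular value is denoted by $s_j$, the least by $s_{\min}$, and the pseudoinverse by $A^+$. The letter $C$ denotes absolute constants that may change from line to line.

### 1.4 Outline of the Paper

Section 2 defines the procedure and states its guarantee. Section 3 shows when its assumptions hold, and Section 4 discusses their scope. The proofs are in Section 5, apart from a variance bound given in Appendix A.

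## 2 The Spectral Procedure

### 2.1 Definition

Treat the states as noncommuting letters and write $[f,g]=fg-gf$. Fix $r\ge1$. Let $\mathcal U$ be the family of *brackets*
$$u=[x_1,[x_2,\dots,[x_{d-1},x_d]\cdots]],\qquad 1\le d\le r,\quad x\in[m]^d,$$
where a bracket of degree one is a letter. We regard $u$ as the function on $[m]^d$ that sends a word to its coefficient in $u$. For instance, for $x\ne y$ the bracket $[x,y]$ equals $1$ at $xy$, $-1$ at $yx$ and $0$ elsewhere. Always $|u|\le2^r$.

For $u,v\in\mathcal U$ of degrees $d,e$, write $\tilde u=u-Eu(Y_{1:d})$ and define
$$H(u,v)=E\big[\tilde u(Y_{1:d})\,\tilde v(Y_{d+1:d+e})\big],$$
$$H_y(u,v)=E\big[\tilde u(Y_{1:d})\,\mathbb 1\{Y_{d+1}=y\}\,\tilde v(Y_{d+2:d+e+1})\big]-\bar\pi(y)H(u,v).$$
These matrices are determined by the law of $2r+1$ consecutive symbols.

Define $L:\mathcal H\to\mathbb R^{\mathcal U}$ and $R:\mathbb R^{\mathcal U}\to\mathcal H$ by
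$$(Lc)(u)=\sum_i\alpha_i^d\,E_i\big[u(X_{1:d})\,c_i(X_d)\big],$$
$$(R\mathbf e_v)_i(s)=\alpha_i^e\big(E_i[v(X_{1:e})\mid X_0=s]-E_iv\big),$$
where $\mathbf e_v$ is a coordinate vector. Put $\Delta_{i,y}=P_i(\cdot,y)-\pi_i(y)\in\mathcal H_i$. Let $T_y$ be the block diagonal operator on $\mathcal H$ given by
$$(T_yc)_i=\alpha_i\big(c_i(y)\,\Delta_{i,y}-\pi_i(y)\,c_i\big).\tag{1}$$

**Lemma 1.** *For every model, $H=LR$ and $H_y=LT_yR$ for all $y\in[m]$.*

Each block of $T_y$ is a scalar plus an operator of rank at most one. Its eigenvalues are
$$-\alpha_i\pi_i(y)\quad(m-2\text{ times}),\qquad \alpha_i\big(P_i(y,y)-2\pi_i(y)\big)\quad(\text{once}).\tag{2}$$
The algorithm finds the blocks from the spectrum at $y=1$ and then uses the same blocks for every $y$.

> **Algorithm 1.**
>
> **input** $Y_1,\dots,Y_N$, and the integers $k$ and $r$.
>
> 1. Compute $\hat H$ and $\hat H_y$ from the empirical law of the windows of length $2r+1$.
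> 2. Let $U$ hold the top $q$ left singular vectors of $\hat H$. Set $Z_y=U^{\top}\hat H_y(U^{\top}\hat H)^+$.
> 3. Sort the eigenvalues of $Z_1$ by real part and cut the list at its $2k-1$ widest gaps. Form the spectral projections of the $2k$ groups.
> 4. Pair each projection $Q$ with the projection $Q'\ne Q$ that maximizes $\max_y(\|QZ_yQ'\|+\|Q'Z_yQ\|)$. Let $J_1,\dots,J_k$ be the sums of the pairs.
> 5. For letters $x,y,z$, set $S_i(x,z)=(UJ_iU^{\top}\hat H)(x,z)$ and
> $$\mu_i(y)=\left(\frac{(\operatorname{tr}J_iZ_y)^2-\operatorname{tr}J_iZ_y^2}{(m-1)(m-2)}+\frac{2S_i(y,y)}{m-1}\right)^{1/2}.$$
>
> **output** $\displaystyle\hat\alpha_i=\sum_y\mu_i(y)$ and $\displaystyle\hat P_i(x,z)=\frac{\mu_i(z)}{\hat\alpha_i}+\frac{S_i(x,z)}{\hat\alpha_i\,\mu_i(x)}$. If a step is undefined, report failure.

Our assumptions involve a single parameter $\Lambda\ge\max(m^r,k)$.

**Assumption A.** All $\alpha_i\pi_i(y)$ are at least $1/\Lambda$. For some integer $\tau\le\Lambda$, every row of every $P_i^\tau$ is within total variation distance $1/4$ of $\pi_i$.

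**Assumption B.** Both $s_q(L)$ and $s_q(R)$ are at least $1/\Lambda$.

**Assumption C.** For $y=1$, the $2k$ numbers in (2) differ pairwise by at least $1/\Lambda$.

### 2.2 Theoretical Guarantees

**Theorem 2.** *Let Assumptions A, B and C hold, and let $\varepsilon,\delta\in(0,1)$. If $N\ge(\Lambda/\varepsilon\delta)^C$, then with probability at least $1-\delta$ the output of Algorithm 1 satisfies, after relabelling,*
$$\max_i|\hat\alpha_i-\alpha_i|\le\varepsilon,\qquad\max_{i,x,z}|\hat P_i(x,z)-P_i(x,z)|\le\varepsilon .$$
*The running time is polynomial in $N$ and $\Lambda$.*

By Lemma 1, the population matrices $Z_y$ are simultaneously similar to the $T_y$. The proof, in Section 5.1, checks that the remaining steps invert (1) and are stable.

## 3 Nondegeneracy of Typical Models

The main issue is Assumption B. There are about $m^r$ brackets but only $m^2$ parameters per chain, so the entries of $L$ are strongly dependent.

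We describe a stationary chain by the law $F(x,y)=\pi(x)P(x,y)$ of two consecutive states. Let $F_1^0,\dots,F_k^0$ be *arbitrary* probability matrices, each with equal row and column marginals. They may coincide, be periodic or reducible, or live on any subsets of $[m]$. For $\rho\in(0,1)$ and $\sigma>0$, set
$$F_i=(1-\rho)F_i^0+\rho\,\nu_i\nu_i^{\top}+\sigma\,\Pi G_i\Pi.\tag{3}$$
Here $\Pi=I-\mathbf 1\mathbf 1^{\top}/m$, the matrix $G_i$ has i.i.d. standard Gaussian entries, and $\nu_i=\mathbf 1/(2m)+\omega_i/2$ with $\omega_i$ uniform on the probability simplex. All these variables are independent. The last term in (3) leaves the marginals unchanged. The weights $\alpha_i$ are fixed and arbitrary, and $\alpha_*=\min_i\alpha_i$.

**Theorem 3.** *There is an absolute constant $C_0$ with the following property. Let $r=\lceil3\log_mk\rceil+4$ and $\delta\in(0,1)$, and suppose that*
$$m\ge C_0r^9,\qquad \sigma\le\frac{\rho}{12m^2\sqrt{\log(10km^2/\delta)}}.$$
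*Put $\Xi=m/(\sigma\alpha_*\delta)$. With probability at least $1-\delta$, the matrices (3) are positive and the chains they define satisfy Assumptions A, B and C with $\Lambda=\Xi^{Cr}$.*

Combining this with Theorem 2 gives our main conclusion.

**Corollary 4.** *Fix $a\ge1$. Let $m\ge m_0(a)$ and $k\le m^a$, and let $\sigma$ be as in Theorem 3. With probability at least $1-2\delta$ over the perturbation and the stream, Algorithm 1 recovers all weights and transition matrices to accuracy $\varepsilon$. The sample size and running time are at most*
$$\big(m/(\sigma\alpha_*\varepsilon\delta)\big)^{Ca}.$$

The next result needs neither randomness nor a large alphabet.

**Proposition 5.** *Let $m\ge3$ and $\beta\in(0,1)$. Suppose that all $\alpha_i$, all $P_i(x,y)$ and all $s_{\min}(P_i|_{\mathcal H_i})$ are at least $\beta$. Suppose also that the $k$ numbers $\alpha_iP_i(1,1)$ are $\beta$-separated, and that so are the $2k$ numbers (2) at $y=1$. Then Assumptions A, B and C hold with $r=2k+1$ and $\Lambda=(m/\beta)^{Ck}$.*

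These hypotheses hold for some $\beta>0$ outside a proper algebraic subset of the open parameter space.

Finally, the window length $2r+1\le 6\log_mk+11$ in Theorem 3 has the optimal order.

**Proposition 6.** *If $m^w\le km(m-1)$, then almost every model shares its law of $w$ consecutive symbols with a continuum of other models.*

## 4 Discussion

### 4.1 Applicability of the Results

Some nondegeneracy is necessary. If all sources are memoryless, the stream is i.i.d. and reveals only $\bar\pi$. Theorem 3 shows that a perturbation of inverse polynomial size removes every obstruction of this kind, even with far more chains than states.

As usual in smoothed analysis, the data come from the perturbed model, and that model is the one recovered. We estimate the sources and do not attribute individual symbols to them. The constants have not been optimized, and $C_0$ is large.

### 4.2 Extensions of the Theorems

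*Small alphabets.* For fixed $m$ and growing $k$, we prove only the bound of Proposition 5, whose exponent grows with $k$. We do not know whether a polynomial bound holds in this regime.

*Switches with memory.* Lemma 1 uses that all orderings of the switches in a window are equally likely. A Markov switch would need a different argument.

## 5 Proofs

### 5.1 Proofs: Factorization and Recovery

We use the following theorem of Ree (1958). *If $u$ is a bracket and $w,w'$ are nonempty words, then the sum of $u$ over all shuffles of $w$ and $w'$, counted with multiplicity, is zero.* By associativity of the shuffle product, the same holds for shuffles of several words of which at least two are nonempty.

**Proof of Lemma 1.** Call a block of consecutive times *$i$-pure* if all its switches equal $i$, and *pure* if it is $i$-pure for some $i$.

Fix a block. Condition on all trajectories, on the switches outside the block, and on the number of times each chain is selected inside it. This determines every symbol outside the block. It also determines the word that each chain contributes inside, and the block is a uniformly random shuffle of these words. By Ree's theorem, a bracket evaluated on the block has conditional mean zero unless the block is pure.

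Hence $u$ may be replaced by $u\mathbb 1\{\text{pure}\}$ whenever it is integrated against a function of the symbols and switches outside its block. In particular $Eu=\sum_i\alpha_i^dE_iu$. We may therefore replace $\tilde u$ by $\eta_u+\zeta_u$, where
$$\eta_u=\sum_i\mathbb 1\{i\text{-pure}\}(u-E_iu),\qquad\zeta_u=\sum_i\big(\mathbb 1\{i\text{-pure}\}-\alpha_i^d\big)E_iu .$$
We then make the same replacement for $\tilde v$.

The variable $\zeta_v$ is centred and independent of everything before its block. The variable $\zeta_u$ is centred and independent of the symbols and switches after its block, because each chain is stationary however often it has been advanced. So only the product $\eta_u\eta_v$ contributes.

Condition on the switches, with the left block $i$-pure and the right block $j$-pure. If $i\ne j$, at least one of these two chains does not supply the middle symbol. Its factor is then centred and independent of the other factors, so the contribution is zero. Thus only $i=j$ contributes.

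For adjacent blocks, the Markov property now gives $H=LR$.

For blocks separated by one symbol, put $c_i=(R\mathbf e_v)_i$ and let $L_i$ be the restriction of $L$ to $\mathcal H_i$. A middle switch equal to $i$ contributes
$$\alpha_i^{d+1}E_i\big[(u-E_iu)P_i(X_d,y)\big]\,c_i(y)=\alpha_i\,c_i(y)\,(L_i\Delta_{i,y})(u).$$
A middle switch different from $i$ leaves the two blocks adjacent in the trajectory of chain $i$. These cases together contribute
$$\big(\bar\pi(y)-\alpha_i\pi_i(y)\big)(L_ic_i)(u).$$
Summing over $i$ and subtracting $\bar\pi(y)H(u,v)$ gives $H_y=LT_yR$. ∎

**Proof of Theorem 2.** We write $K$ for any quantity bounded by $\Lambda^C$. The operators $L$, $R$ and $T_y$ have norm at most $K$. By Assumption A, the norm on $\mathcal H$ is within a factor $K$ of the supremum norm.

*Exact moments.* Run the algorithm on $H$ and $H_y$, with $U$ any orthonormal basis of the range of $H$. By Lemma 1 and Assumption B, $H$ has rank $q$ and $s_q(H)\ge\Lambda^{-2}$. The map $\Gamma=U^{\top}L$ is invertible, with $\|\Gamma^{\pm1}\|\le K$, and
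$$Z_y=\Gamma T_y\Gamma^{-1}.$$

Fix a chain and drop its index. Assumption C gives $\alpha|\Delta_1(1)|\ge1/\Lambda$. On this block, $T_1$ is therefore diagonalizable, with spectral projections
$$Ac=\frac{c(1)}{\Delta_1(1)}\,\Delta_1,\qquad B=I-A,$$
both of norm at most $K$. Step 3 finds the conjugates by $\Gamma$ of these $2k$ projections.

Two projections from different chains have score zero in Step 4, since $T_y$ is block diagonal. We claim that two from the same chain have score at least $1/K$. As $\sum_y\Delta_y(1)=0$, some $y\neq1$ has $|\Delta_y(1)|\ge|\Delta_1(1)|/m$. Choose $w\notin\{1,y\}$ and put $c=\pi(w)\mathbf e_y-\pi(y)\mathbf e_w$. This function has mean zero and satisfies $Bc=c$. By (1),
$$|(AT_yBc)(1)|=\alpha\,\pi(w)\,|\Delta_y(1)|\ge\frac1{m\Lambda^2},$$
which proves the claim.

Hence, after relabelling, $J_i=\Gamma\mathsf J_i\Gamma^{-1}$, where $\mathsf J_i$ is the projection onto $\mathcal H_i$. It follows that $UJ_iU^{\top}H=L\mathsf J_iR$, so that
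$$S_i(x,z)=\alpha_i^2\pi_i(x)\big(P_i(x,z)-\pi_i(z)\big).$$
Put $\mu=\alpha_i\pi_i(y)$ and $a=\alpha_i\Delta_{i,y}(y)$. By the last display and (2),
$$S_i(y,y)=a\mu,\qquad\operatorname{tr}J_iZ_y=a-(m-1)\mu,\qquad\operatorname{tr}J_iZ_y^2=(a-\mu)^2+(m-2)\mu^2 .$$
Therefore
$$(\operatorname{tr}J_iZ_y)^2-\operatorname{tr}J_iZ_y^2=(m-2)\big((m-1)\mu^2-2a\mu\big).$$
So $\mu_i(y)=\mu$, and the output is exactly $(\alpha_i,P_i)$.

*Stability.* Suppose that each empirical window frequency is within $\eta$ of its mean, where $\eta\le\Lambda^{-C}$ for a sufficiently large $C$. Then $\hat H$ and $\hat H_y$ have error at most $K\eta$.

By Wedin's theorem (Stewart and Sun, 1990), the computed $U$ is within $K\eta$ of some orthonormal basis of the range of $H$. We compare with the exact run in that basis. Since $U^{\top}H$ has full row rank and least singular value at least $\Lambda^{-2}$, its pseudoinverse has error at most $K\eta$. The same then holds for each $Z_y$.

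Consider the open discs of radius $1/(8\Lambda)$ around the $2k$ distinct eigenvalues of the exact $Z_1$. Outside these discs, the resolvent of the exact $Z_1$ has norm at most $K$, by the bounds on $\Gamma$, $A$ and $B$. The resolvent identity shows that the perturbed eigenvalues lie inside the discs. It also shows that the contour integrals defining the spectral projections change by at most $K\eta$. Thus Step 3 forms the right groups.

The scores in Step 4 change by at most $K\eta$, so the pairing is right too. The remaining formulas are locally $K$-Lipschitz, because $\mu_i(y)\ge1/\Lambda$. The output therefore has error at most $K\eta$.

*Sampling and time.* Take $\eta=\varepsilon\Lambda^{-C}$. There are $m^{2r+1}\le\Lambda^3$ window frequencies. By Lemma 9 and Chebyshev's inequality, all are within $\eta$ of their means with probability at least $1-K/(N\eta^2)\ge1-\delta$. All matrices have size polynomial in $\Lambda$. The singular subspace and the spectral projections are well conditioned and are needed only to accuracy $\eta$, so they can be computed in polynomial time. ∎

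### 5.2 Proofs: Nondegeneracy

Let $L^{\leftarrow}$ be the operator $L$ of the time-reversed chains. The following lemma reduces bounds on $R$ to bounds on $L^{\leftarrow}$.

**Lemma 7.** *We have $s_q(R)\ge s_q(L^{\leftarrow})\min_is_{\min}(P_i|_{\mathcal H_i})$.*

**Proof.** Write $R=(\bigoplus_iP_i)R'$, where
$$(R'\mathbf e_v)_i(s)=\alpha_i^e\big(E_i[v(X_{1:e})\mid X_1=s]-E_iv\big).$$
For $c\in\mathcal H$ we have $\langle c,R'\mathbf e_v\rangle=\sum_i\alpha_i^eE_i[c_i(X_1)v(X_{1:e})]$. Reversing all words multiplies a bracket of degree $e$ by $(-1)^{e-1}$. So the adjoint of $R'$ equals $L^{\leftarrow}$ up to the signs of its rows. ∎

We now work in the setting of Theorem 3. The marginal $\pi_i$ of $F_i$ depends on $\nu_i$ but not on $G_i$, and $\pi_i\ge\rho/(2m)$. Let $\mathcal V$ be the event that all entries of all the $F_i$ are at least $\sigma$.

For $c\in\mathbb R^m$ and a bracket $u$ of degree $r$, define
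$$(\Phi_ic)(u)=\sum_{w\in[m]^r}u(w)\,\frac{F_i(w_1,w_2)\cdots F_i(w_{r-1},w_r)}{\pi_i(w_2)\cdots\pi_i(w_{r-1})}\,c(w_r).\tag{4}$$
On $\mathcal V$ this equals $E_i[u(X_{1:r})c(X_r)]$. Let $\mathcal W_i$ be the sum of the ranges of the $\Phi_j$ with $j\ne i$. Its dimension is less than $km$.

We use the inequality of Carbery and Wright (2001). *If $f$ is a nonzero polynomial of degree at most $r$ in independent standard Gaussian variables, then for every $t>0$,*
$$\Pr(|f|\le t)\le Cr\big(t/\|f\|_{L^2}\big)^{1/r}.\tag{5}$$
One application of (5) is too weak for a union bound over a net of vectors $c$. We apply it to order $m^{4/3}/r^2$ independent polynomials, built from disjoint sets of transitions.

**Lemma 8.** *Let $\theta=\Xi^{-C_1r}$, with $C_1$ a sufficiently large absolute constant. For each $i$,*
$$\Pr\Big(\mathcal V\ \text{ and }\ \min_{\|c\|_2=1}\operatorname{dist}(\Phi_ic,\mathcal W_i)\le\theta\Big)\le\theta^m.$$

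**Proof.** Fix a Euclidean unit vector $c$, and a state $s$ with $|c(s)|\ge m^{-1/2}$. Put
$$p=r-1,\qquad h=\lceil m^{1/3}\rceil,\qquad b=\Big\lfloor\frac{m-1}{2ph}\Big\rfloor .$$
The choice of $r$ gives $h^p\ge km$. For $C_0$ large we have $b\ge m^{2/3}/(6r)$ and $b^2\ge8rm$.

*Disjoint boxes.* Choose disjoint sets $V_{j,a}\subset[m]\setminus\{s\}$ of size $h$, for $j\in[p]$ and $a\in[b]$. Give each state $x$ in these sets its own partner $\bar x$, outside all the sets and different from $s$. This is possible because $2pbh\le m-1$. The vectors $d_x=(\mathbf e_x-\mathbf e_{\bar x})/\sqrt2$ are orthonormal and orthogonal to $\mathbf 1$.

Put $V_j=\bigcup_aV_{j,a}$. Call a pair $(x,x')$ *active* if it belongs to $V_j\times V_{j+1}$ for some $j<p$. For active pairs, the variables $g_{xx'}=d_x^{\top}G_id_{x'}$ are independent standard Gaussians. They are also independent of $G_i-\sum g_{xx'}d_xd_{x'}^{\top}$.

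Condition on this last matrix, on all the $\nu_j$, and on the $G_j$ with $j\neq i$. For an active pair, $F_i(x,x')$ is now a constant plus $\sigma g_{xx'}/2$. All other entries of $F_i$ between states of $\{s\}\cup\bigcup_jV_j$ are constants. We may assume that $F_i(x,s)\ge\sigma$ for all $x\in V_p$, since otherwise $\mathcal V$ fails.

For $(a,a')\in[b]^2$, form the box
$$\mathcal B_{a,a'}=V_{1,a}\times V_{2,a'}\times V_{3,a}\times V_{4,a'}\times\cdots\subset[m]^p.$$
Any two consecutive coordinates determine $(a,a')$. Different boxes therefore use disjoint sets of active pairs.

*One polynomial per box.* To $x\in\mathcal B_{a,a'}$ associate the bracket $u_x=[x_1,[x_2,\dots,[x_p,s]\cdots]]$. The box has $h^p>\dim\mathcal W_i$ elements. Hence there is a unit vector $\phi\perp\mathcal W_i$ supported on these brackets, and it can be chosen as a function of the other chains. Set $f_{a,a'}=\langle\phi,\Phi_ic\rangle$, so that
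$$|f_{a,a'}|\le\operatorname{dist}(\Phi_ic,\mathcal W_i).$$
By (4), $f_{a,a'}$ is a multilinear polynomial in the active variables of its box. The $b^2$ polynomials are thus conditionally independent.

Each word of $u_x$ consists of some of the $x_j$ in increasing order of $j$, then $s$, then the remaining $x_j$ in decreasing order. Only the word $x_1\cdots x_ps$ contains all $p-1$ active pairs. The coefficient of $\prod_{j<p}g_{x_jx_{j+1}}$ in $f_{a,a'}$ is therefore
$$\phi(u_x)\,(\sigma/2)^{p-1}\,\frac{F_i(x_p,s)\,c(s)}{\pi_i(x_2)\cdots\pi_i(x_p)} .$$
Different $x$ give different monomials, and multilinear monomials are orthonormal. It follows that
$$\|f_{a,a'}\|_{L^2}\ge(\sigma/2)^{p-1}\sigma m^{-1/2}\ge(\sigma/2m)^r .$$
By (5), for $C_1$ large,
$$\Pr(|f_{a,a'}|\le2\theta)\le Cr\,(2m/\sigma)(2\theta)^{1/r}\le\theta^{1/(2r)}.$$
Multiplying over the boxes and removing the conditioning gives
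$$\Pr\big(\mathcal V\text{ and }\operatorname{dist}(\Phi_ic,\mathcal W_i)\le2\theta\big)\le\theta^{b^2/(2r)}\le\theta^{4m}.\tag{6}$$

*All unit vectors.* On $\mathcal V$ we have $\|\Phi_i\|\le2^rm^{r/2}\le1/\theta$. The unit sphere has a $\theta^2$-net of size at most $(3/\theta^2)^m\le\theta^{-3m}$. If some unit vector has distance at most $\theta$, then some net point has distance at most $2\theta$. A union bound using (6) finishes the proof. ∎

**Proof of Theorem 3.** Note that $k\le1/\alpha_*\le\Xi$. We exclude five events, each of probability at most $\delta/5$.

*Positivity and Assumption A.* The first two terms of (3) sum to at least $\rho/(4m^2)$ in every entry. Each entry of $\Pi G_i\Pi$ is a centred Gaussian of variance at most one. So the last term is at most $\rho/(8m^2)$ in absolute value everywhere, except with probability
$$2km^2\exp\big(-\rho^2/(128m^4\sigma^2)\big)\le\delta/5 .$$
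Outside this event $\mathcal V$ holds, as $\sigma\le\rho/(8m^2)$. On $\mathcal V$ all transition probabilities are at least $\sigma$, so $\tau=\lceil2/\sigma\rceil$ is admissible. Also $\alpha_i\pi_i(y)\ge\alpha_*\sigma$.

*Assumption C.* The first coordinate of $\omega_i$ has density at most $m$. Hence $\alpha_i\pi_i(1)$ has density at most $2m/(\alpha_*\rho)$. Given all the $\nu_j$, the variables $\alpha_iF_i(1,1)/\pi_i(1)$ are independent Gaussians with standard deviation at least $\alpha_*\sigma/2$. Each difference of two of the numbers (2) at $y=1$ therefore has density at most $2m/(\alpha_*\sigma)$. By a union bound, all these differences exceed $\Xi^{-C}$ in absolute value, except with probability $\delta/5$.

*Invertibility.* Let $M_i=F_i-\pi_i\pi_i^{\top}$, and condition on $\nu_i$. In an orthonormal basis of $\mathbf 1^\perp$, the matrix of $M_i$ is a constant plus $\sigma$ times a standard Gaussian matrix. A given column is within distance $t$ of the span of the others with probability at most $t/\sigma$. If no column is, the least singular value is at least $t/\sqrt m$. So all the $M_i$ have least singular value at least $\Xi^{-C}$ on $\mathbf 1^\perp$, except with probability $\delta/5$. For $c\in\mathcal H_i$ we then have
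$$\|P_ic\|_{L^2(\pi_i)}\ge\|F_ic\|_2=\|M_i\Pi c\|_2\ge\Xi^{-C}\|\Pi c\|_2\ge\Xi^{-C}\|c\|_{L^2(\pi_i)} .$$
The last inequality holds because $c$ is obtained from $\Pi c$ by subtracting its $\pi_i$-mean.

*Assumption B.* Apply Lemma 8 to every $i$, with total failure probability at most $k\theta^m\le\delta/5$. The rows of $Lc$ of degree $r$ form the vector $\sum_j\alpha_j^r\Phi_jc_j$. Its norm is at least $\theta\alpha_i^r\|c_i\|_2$ for each $i$. Hence
$$s_q(L)\ge\theta\alpha_*^r/\sqrt k\ge\Xi^{-Cr}.$$
Time reversal transposes each $F_i$, which preserves the form of (3). So the same bound holds for $L^{\leftarrow}$, except with probability $\delta/5$. Lemma 7 now gives $s_q(R)\ge\Xi^{-Cr}$. ∎

**Proof of Proposition 5.** Since $\pi_i\ge\beta$, Assumptions A and C are immediate. The reversed chains have entries at least $\beta^2$ and the same diagonal entries. By Lemma 7, it suffices to bound $s_q(L)$ and then repeat the argument for them with $\beta^2$ in place of $\beta$.

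Substitute the matrix $A_{i,x}=\alpha_iP_i\mathbf e_x\mathbf e_x^{\top}$ for each letter $x$. Then
$$(Lc)(u)=\sum_i\pi_i^{\top}u(A_i)\,c_i,$$
and this identity extends linearly to combinations of brackets.

Write $A_{i,1}=\lambda_iQ_i$, where $\lambda_i=\alpha_iP_i(1,1)$ and $Q_i$ is idempotent. The map $M\mapsto[A_{i,1},M]$ multiplies the component $Q_iM(I-Q_i)$ by $\lambda_i$ and the component $(I-Q_i)MQ_i$ by $-\lambda_i$. It annihilates the other two components.

The $2k+1$ nodes $0,\pm\lambda_1,\dots,\pm\lambda_k$ lie in $[-1,1]$ and are $\beta^2$-separated. Fix $i$, and let $f$ be the polynomial of degree $2k$ that equals $1$ at $\lambda_i$ and $0$ at the other nodes. The absolute values of its coefficients sum to at most $(2/\beta^2)^{2k}$.

Let $\mathrm{ad}$ denote bracketing on the left with the letter $1$, and put $u=f(\mathrm{ad})x$. This is a combination of brackets of degree at most $2k+1$. It satisfies $u(A_j)=0$ for $j\ne i$, and $u(A_i)=Q_iA_{i,x}(I-Q_i)$. Therefore
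$$(Lc)(u)=\frac{\alpha_i\pi_i(1)P_i(1,x)}{P_i(1,1)}\left(c_i(x)-\frac{P_i(x,1)}{P_i(1,1)}\,c_i(1)\right).$$
For every $x$, the expression in parentheses is thus at most $D=\beta^{-3}(2/\beta^2)^{2k}\|Lc\|$ in absolute value.

Averaging it against $\pi_i$ gives $\pi_i(1)|c_i(1)|/P_i(1,1)\le D$. Consequently $|c_i(x)|\le D(1+1/\beta)$ for all $i$ and $x$, and $s_q(L)\ge(\beta/m)^{Ck}$. ∎

**Proof of Proposition 6.** The open parameter space has dimension $km(m-1)+k-1$, which exceeds $m^w-1$. The law of a window of length $w$ is a rational function of the parameters, with values in a simplex of dimension $m^w-1$. Its derivative has maximal rank on an open set of full measure. By the constant rank theorem, the fibre through each point of that set has positive dimension. ∎

## Appendix A. Auxiliary Result for Section 2

**Lemma 9.** *Let Assumption A hold and let $N\ge4r+2$. The empirical frequency of any word of length $2r+1$ has variance at most $\Lambda^C/N$.*

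**Proof.** Consider two windows separated by a gap of $g\ge0$ times. Condition on the history up to the end of the first window, and on the switches in the gap.

If chain $i$ is selected $B_i$ times in the gap, the law of its state at the end of the gap is within total variation distance $2^{-\lfloor B_i/\tau\rfloor}$ of $\pi_i$ (Levin and Peres, 2017, Section 4.5). These states are conditionally independent. Were their joint law $\bigotimes_i\pi_i$, the second window would have its unconditional distribution.

Since $B_i$ is binomial with parameters $g$ and $\alpha_i$, the covariance of the two word indicators is at most, in absolute value,
$$\sum_iE\,2^{-\lfloor B_i/\tau\rfloor}\le2\sum_i\big(1-\alpha_i(1-2^{-1/\tau})\big)^g\le2k\,e^{-g/(2\Lambda^2)} .$$
Summing over $g$, and bounding the covariance of overlapping windows by one, gives the result. ∎
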